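# Sharp bounds on skewness, kurtosis and all higher standardized cumulants in unicyclic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time that a driven cycle needs to produce a given amount of entropy fluctuates within limits set by the affinity and the number of states. Wampler and Barato conjectured such limits for the skewness and kurtosis on numerical grounds. We prove their lower bounds and extend them to standardized cumulants of every order. We also determine the exact range of each standardized cumulant at a given randomness parameter, which reduces the sharp upper bound to a maximization over one variable. For skewness and kurtosis, uniform rates give the maximum if and only if the affinity does not exceed an explicit threshold. This result corrects the range reported for two states, where we obtain the upper bounds in closed form. Finally, we show that in a multicyclic network with six states and fixed affinities, skewness and kurtosis are unbounded in both directions.

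## 1. Introduction

Stochastic thermodynamics relates the fluctuations of small systems to the forces that drive them [1]. The thermodynamic uncertainty relation does so for the variance of a current [2, 3] and of its first passage time [4]. For a single cycle, the variance obeys a stronger bound that involves the affinity and the number of states [2, 5, 6]. Statistical kinetics uses such bounds to count the hidden states of an enzyme [7].

Less is established beyond the variance. Barato and Seifert found bounds on skewness and kurtosis for cycles with an irreversible step, mainly by numerical optimization [8]. Wampler and Barato studied finite affinity on rings with up to eight states [9]. They conjectured that both quantities are minimized by an asymmetric random walk (ARW), possibly with fewer states than the ring. They also found an upper bound that follows an ARW at small affinity and was known only numerically beyond that. Later work treats currents at fixed time [10] and eigenvalues of the generator [11]. We know of no proof of the conjectures in [9].

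Here we solve the underlying extremal problem for any number of states, any affinity and any order of the cumulant. We start from the fact that one polynomial encodes the statistics of a ring [12, 13]. This polynomial is the discriminant of a periodic Jacobi matrix, so several classical tools apply: the inverse spectral theorem [14, 15], the Thouless formula [16], the parametrization by critical values [15, 17], and deformations that preserve the period [18, 19]. We derive the versions we need. The new step is to control the first and second variations of the standardized cumulants under these deformations.

Section 2 introduces the polynomial and Sec. 3 its deformations. The bounds are proved in Sec. 4. Section 5 treats a multicyclic network, and Sec. 6 concludes.

## 2. First passage time on a ring

### 2.1 Standardized cumulants

Consider a ring with $\Omega\ge2$ states and positive rates $k_i$ for $i\to i+1$ and $\bar k_i$ for $i\to i-1$. A ring with two states has two distinct links. We fix the affinity $A=\ln\prod_i(k_i/\bar k_i)>0$.

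The entropy changes by $\pm A$ when the link from $\Omega$ to $1$ is crossed forward or backward. In the modified generator $\mathbf L(z)$, these two jumps carry factors $\mathrm e^{\mp Az}$. Let $\mathcal T$ be the first time at which the entropy reaches $J_t>0$. The function $\rho(s)=\lim_{J_t\to\infty}J_t^{-1}\ln\langle \mathrm e^{-s\mathcal T}\rangle$ satisfies [4]

$$\det[s-\mathbf L(\rho(s))]=0,\qquad \rho(0)=0. \tag{1}$$

The cumulants per completed turn are $\kappa_n=(-1)^nA\rho^{(n)}(0)$. We study the randomness parameter and the standardized cumulants,

$$R=A\frac{\kappa_2}{\kappa_1^2},\qquad \gamma_n=A^{n/2-1}\frac{\kappa_n}{\kappa_2^{n/2}}\quad(n\ge3). \tag{2}$$

The skewness and kurtosis of [9] are $S=\gamma_3$ and $K=\gamma_4$.

### 2.2 The discriminant

A diagonal similarity transformation turns $\mathbf L(z)$ into a matrix $\mathbf J(\zeta)$ with symmetric couplings $b_i=(k_i\bar k_{i+1})^{1/2}$, except for factors $\mathrm e^{\pm\zeta}$ on the last link, where $\zeta=A/2-Az$. Only the two terms of the determinant that run around the ring depend on $\zeta$. With $B=\prod_ib_i$, we therefore have

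$$\det[s-\mathbf J(\zeta)]=2B\,[D(s)-\cosh\zeta]. \tag{3}$$

This defines the discriminant $D$, a real polynomial of degree $\Omega$.

For real $\theta$ the matrix $\mathbf J(\mathrm i\theta)$ is Hermitian, so $D-\cos\theta$ has only real zeros. Since $\mathbf L(0)$ is a generator, $D(s)-\cosh(A/2)$ vanishes at $s=0$ and is positive for $s>0$. The zeros of $D-\cos\theta$ are thus negative, and $D'(0)>0$. We choose the unit of time so that

$$D(0)=\cosh(A/2),\qquad D'(0)=\sinh(A/2). \tag{4}$$

We call a real polynomial *admissible* if it satisfies (4) and $D-\cos\theta$ has only real negative zeros for every real $\theta$. Let $\mathcal P_\Omega$ be the set of admissible polynomials of degree at most $\Omega$. Its elements factorize as

$$D(s)-\cos\theta=[\cosh(A/2)-\cos\theta]\prod_{j=1}^{\Omega}[1+\tau_j(\theta)s],\qquad \tau_j(\theta)\ge0. \tag{5}$$

Equation (4) fixes $\sum_j\tau_j(\theta)$, so $\mathcal P_\Omega$ is compact. The Appendix shows that every admissible polynomial of degree $N$ is the discriminant of a ring with $N$ states and affinity $A$.

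Set $g(s)=\operatorname{arccosh}D(s)$ and $m_n=\kappa_n/(n-1)!$. Equations (1) and (3) give $g=A/2-A\rho$, and (4) gives $m_1=1$. From $(D^2-1)^{-1/2}=\pi^{-1}\int_0^\pi(D-\cos\theta)^{-1}d\theta$ we obtain

$$g'(s)=\sum_{n\ge1}m_n(-s)^{n-1},\qquad m_n=\frac1\pi\int_0^\pi\sum_j\tau_j(\theta)^n\,d\theta . \tag{6}$$

Hence $m_1,m_2,\dots$ are the moments of order $0,1,\dots$ of a probability distribution on $(0,\infty)$ that is not a point mass. In particular, $m_n>0$, and $m_n>m_2m_{n-1}$ for $n\ge3$.

An ARW is a ring with uniform rates. For $N\ge1$ states, put $\beta=A/(2N)$ and $u=\coth\beta$. In terms of Chebyshev polynomials $T_N$ and Legendre polynomials $P_j$, its discriminant and moments are

$$D_N(s)=T_N\!\left(\cosh\beta+\frac sN\sinh\beta\right),\qquad m_n=N^{1-n}P_{n-1}(u). \tag{7}$$

The second formula follows from $g'=(1+2us/N+s^2/N^2)^{-1/2}$. Consequently,

$$R_N=\frac{A}{N}\,u,\qquad \gamma_n^{\rm ARW}(A,N)=(n-1)!\left(\frac AN\right)^{n/2-1}\frac{P_{n-1}(u)}{u^{n/2}}. \tag{8}$$

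## 3. Method to deform a unicyclic network

### 3.1 Gaps and their heights

Let $D$ be admissible of degree $N$. For $|\cos\theta|<1$ the zeros of $D-\cos\theta$ are simple, because a multiple zero would produce nonreal zeros for some nearby $\theta$. Thus $D$ has simple critical points $0>s_1>\dots>s_{N-1}$, with

$$H_k\equiv(-1)^kD(s_k)\ge1. \tag{9}$$

We call $H_k$ the height of gap $k$. The gap is *open* if $H_k>1$ and *closed* otherwise.

Conversely, a real polynomial of degree $N$ that satisfies (4) is admissible if $(-1)^kD(\sigma_k)\ge1$ at some points $0>\sigma_1>\dots>\sigma_N$. Indeed, $D-\cos\theta$ then changes sign $N$ times when $|\cos\theta|<1$, and the cases $\cos\theta=\pm1$ follow by a limit. We refer to this as the alternation criterion.

### 3.2 Changing one height

Put $c_k=-1/s_k$ for $k<N$ and $c_N=0$, so that $c_1>\dots>c_N$. Define

$$V_k(s)=-\frac{s^2D'(s)}{1+c_ks}. \tag{10}$$

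This is a polynomial of degree $N$ for $k<N$, and of degree $N+1$ for $k=N$. Adding a multiple of $V_k$ to $D$ preserves (4). Moreover, $V_k(s_l)=0$ for $l\ne k$, while $(-1)^kV_k(s_k)=|s_k^3D''(s_k)|>0$ for $k<N$. Hence, for $k<N$, the variation $\dot D=V_k$ raises $H_k$ and leaves the other heights unchanged.

For any $k\le N$, this variation gives $\dot g=-s^2g'/(1+c_ks)$. Comparing coefficients yields

$$\dot m_n=nQ_n(c_k),\qquad Q_n(c)=\sum_{j=1}^{n-1}m_jc^{\,n-1-j}. \tag{11}$$

Every $V_k$ changes $m_2$ at the same rate, $\dot m_2=2$. For $n\ge3$, by contrast, $Q_n(c)$ is strictly increasing on $c\ge0$.

### 3.3 Two families of rings

At fixed degree $N$, the heights take every value in $[1,\infty)^{N-1}$ exactly once. To see this, note first that they are local analytic coordinates by Sec. 3.2.

Next, suppose that admissible polynomials of degree $N$ converge to one of degree $M<N$. Then $M$ zeros converge and the others tend to $-\infty$. Since $H_k$ is the maximum of $|D|$ between consecutive zeros, the heights $H_1,\dots,H_{M-1}$ converge and $H_M\to\infty$. The map to the heights is therefore a proper local homeomorphism, and so a covering.

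This covering has one sheet. If all gaps are closed, $(D^2-1)/D'^2$ is a quadratic polynomial, and integration together with (4) gives $D=D_N$.

The same argument identifies the limit $H_k\to\infty$ at fixed other heights. It is the polynomial of degree $k$ with heights $H_1,\dots,H_{k-1}$. Discriminants of rings with exactly $\Omega$ states are thus dense in $\mathcal P_\Omega$, and extrema over $\mathcal P_\Omega$ are sharp bounds for these rings.

We now define two curves from $D_\Omega$ to $D_1$, including their endpoints.

* The curve $\mathcal U$ consists of the polynomials of degree $\Omega$ with heights $(H,1,\dots,1)$, $H\ge1$. Only the first gap opens.
* The curve $\mathcal L$ is the union of arcs $\mathcal L_\Omega,\dots,\mathcal L_2$. The arc $\mathcal L_N$ consists of the polynomials of degree $N$ with heights $(1,\dots,1,H)$, and leads from $D_N$ to $D_{N-1}$. Only the last gap opens.

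Up to an affine change of variable, these are Zolotarev polynomials [20].

Since $R=Am_2$ increases with every height and $R_N$ decreases with $N$, all of $\mathcal P_\Omega$ satisfies

$$2<R_\Omega\le R\le R_1. \tag{12}$$

The lower bound is that of [2, 5]. Along both curves $R$ increases strictly. For each $R\in[R_\Omega,R_1]$ there is therefore exactly one $D_R^-\in\mathcal L$ and one $D_R^+\in\mathcal U$ with this randomness parameter.

## 4. Bounds for unicyclic networks

### 4.1 Bounds at fixed second cumulant

Our first main result is that, for every $n\ge3$ and every $D\in\mathcal P_\Omega$ with randomness parameter $R$,

$$\boxed{\gamma_n(D_R^-)\le\gamma_n(D)\le\gamma_n(D_R^+).} \tag{13}$$

Equality requires $D=D_R^-$ or $D=D_R^+$, respectively. Every intermediate value is attained by a ring with at most $\Omega$ states.

For the proof, consider the extrema of $m_n$ on the compact subset of $\mathcal P_\Omega$ with given $m_2$. Since $V_k-V_l=O(s^3)$, adding such a difference to $D$ preserves $m_2$ exactly. Below, $t>0$ is small and $N$ is the degree of $D$. We apply the alternation criterion at $s_1,\dots,s_{N-1}$ and at a point $\sigma_N<s_{N-1}$ where $(-1)^ND>1$.

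Suppose that a minimizer has an open gap $k<N-1$. Then $D+t(V_{N-1}-V_k)$ is admissible, and it has smaller $m_n$ by (11). Hence every minimizer lies on $\mathcal L$.

Similarly, a maximizer has no open gap $k>1$, since $D+t(V_1-V_k)$ would have larger $m_n$. Suppose that its degree satisfies $2\le N<\Omega$, and consider

$$\tilde D=D+t\sum_{k=1}^{N-1}(V_k-V_N).$$

We have $(-1)^k\tilde D(s_k)>1$ for $k<N$ and $(-1)^N\tilde D(\sigma_N)>1$. The polynomial $\tilde D$ has degree $N+1$ and a positive leading coefficient, which supplies one more alternation point. It is therefore admissible. By (11) it has larger $m_n$, a contradiction. Hence every maximizer lies on $\mathcal U$, which proves (13).

The argument for the minimum applies to each connected component of the set with given $m_2$. Every component thus contains $D_R^-$. The set is connected, so all intermediate values occur.

### 4.2 Rings with one open gap

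To remove the constraint on $R$, we follow $\gamma_n$ along $\mathcal U$ or $\mathcal L_N$. We use the parameter $t=m_2/2$, so that $\dot D=V_k$ for the open gap $k$, and write $c=c_k$. Equation (11) gives

$$\frac{d}{dt}\ln\gamma_n=\frac{n\Delta}{m_2m_n},\qquad \Delta=m_2Q_n(c)-m_n. \tag{14}$$

We need the sign of $\dot\Delta$ at interior points where $\Delta=0$.

The polynomial $D^2-1$ has a double zero at each closed gap. Its four remaining zeros $-1/x_i$ are simple, with $x_1>x_2>c>x_3>x_4>0$. Cancelling the double zeros in $g'^2=D'^2/(D^2-1)$ gives

$$g'(s)=(1+cs)f(-s),\qquad f(v)=\prod_{i=1}^4(1-x_iv)^{-1/2}=\sum_{j\ge0}q_jv^j . \tag{15}$$

Set $d=n-2$ and $r=q_1=\frac12\sum_ix_i$. From $m_{j+1}=q_j-cq_{j-1}$ we obtain $m_2=r-c$ and $Q_n(c)=q_d$. Using (11),

$$\Delta=rq_d-q_{d+1},\qquad \dot\Delta=(r-c)\dot q_d-dq_d .$$

Differentiating $D(-1/x_i)=\pm1$ gives $\dot x_i=x_i/(x_i-c)$.

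Now define $a(x)=\sum_{j=0}^{d-1}q_{d-1-j}x^j$, which has positive coefficients. Logarithmic differentiation of $f$ yields

$$\frac{\partial q_d}{\partial x_i}=\frac{a(x_i)}2,\qquad dq_d=\frac12\sum_ix_ia(x_i),\qquad (d+1)q_{d+1}=rq_d+\frac12\sum_ix_i^2a(x_i). \tag{16}$$

With $w_i=\frac12x_i(r-x_i)a(x_i)$, these relations combine to

$$(d+1)\Delta=\sum_{i=1}^4w_i,\qquad \dot\Delta=\sum_{i=1}^4\frac{w_i}{x_i-c}. \tag{17}$$

Because $r>x_2$, the weights $w_2,w_3,w_4$ are positive. At a stationary point $w_1$ must then be negative, so

$$x_1>r>x_2+x_3+x_4 . \tag{18}$$

At such a point $\sum_iw_i=0$, and therefore

$$\Psi(y)\equiv(x_1-y)\sum_{i=1}^4\frac{w_i}{x_i-y}=\sum_{i=2}^4\frac{w_i(x_1-x_i)}{x_i-y}. \tag{19}$$

The function $\Psi$ increases on $(x_3,x_2)$, and $\dot\Delta$ has the sign of $\Psi(c)$.

### 4.3 Lower bounds

Our second main result is the sharp bound

$$\boxed{\gamma_n\ \ge\ \min_{1\le N\le\Omega}\gamma_n^{\rm ARW}(A,N)\qquad\text{for all }n\ge3.} \tag{20}$$

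Equality requires $D=D_N$ for a minimizing $N$. The cases $n=3,4$ are the lower bounds conjectured in [9].

By (13), it suffices to show that every stationary point inside an arc $\mathcal L_N$ is a strict local maximum. This takes two estimates.

First, the open gap is the last one. The polynomial $D-(-1)^{N-1}$ therefore has exactly one zero to the left of $-1/c$, namely $-1/x_3$. Its other zeros are real and include $-1/x_2$. Its logarithmic derivative vanishes at $-1/c$, which implies $(1/x_3-1/c)^{-1}\ge(1/c-1/x_2)^{-1}$, or

$$\frac{x_2}{x_2-c}\le\frac{x_3}{c-x_3}. \tag{21}$$

Second, let $\bar x=(x_1+x_2)/2$. By convexity, the series

$$\ln[(1-\bar xv)f(v)]=\sum_{j\ge1}\Big(\frac12\sum_ix_i^j-\bar x^{\,j}\Big)\frac{v^j}{j}$$

has nonnegative coefficients. So does its exponential, which means that $q_j\ge\bar xq_{j-1}$. It follows that

$$(\bar x-x)a(x)=\bar xq_{d-1}-\sum_{j=1}^{d-1}(q_{d-j}-\bar xq_{d-j-1})x^j-x^d$$

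decreases for $x>0$. With $\xi=(x_2-x_3)/(x_1-x_2)$, and using $x_2<r<x_1$, we obtain

$$\frac{a(x_2)}{a(x_3)}\le\frac{\bar x-x_3}{\bar x-x_2}=1+2\xi<(1+\xi)^2<\frac{(r-x_3)(x_1-x_3)}{(r-x_2)(x_1-x_2)}. \tag{22}$$

By (21) and (22), the negative term $i=3$ of $\Psi(c)$ outweighs the positive term $i=2$. The term $i=4$ is also negative. Thus $\dot\Delta<0$, and (20) follows.

Since $\gamma_n^{\rm ARW}$ depends only on $A/N$, its infimum over this ratio bounds all rings at all affinities. This establishes the absolute minima that were evaluated in [9] as $S_{\min}\approx3.90973$ and $K_{\min}\approx25.0913$.

### 4.4 Upper bounds

Equation (13) gives the sharp upper bound at every order,

$$\gamma_n\le\gamma_n^{\max}(A,\Omega)=\max_{D\in\mathcal U}\gamma_n(D). \tag{23}$$

Our third main result locates this maximum for skewness and kurtosis. With $\beta=A/(2\Omega)$, let

$$\omega=\frac{\sinh^2\beta}{\cosh\beta-\cos(\pi/\Omega)},$$

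which increases from $0$ to $\infty$ with $A$. Define $A_*^S$ and $A_*^K$, respectively, as the unique positive solutions of

$$\boxed{2\omega\cosh\beta=1,\qquad \omega(\omega+\cosh\beta)=1.} \tag{24}$$

*The ARW with $\Omega$ states maximizes $S$ if and only if $A\le A_*^S$, and it maximizes $K$ if and only if $A\le A_*^K$.* Above the respective threshold, the maximizer is the unique interior point of $\mathcal U$ with

$$\sum_ix_i^2=\frac12\Big(\sum_ix_i\Big)^2\quad\text{for }S,\qquad \sum_ix_i^3=\frac14\Big(\sum_ix_i\Big)^3\quad\text{for }K. \tag{25}$$

We have $a(x)=1$ for $n=3$ and $a(x)=r+x$ for $n=4$, so (25) is the condition $\Delta=0$. The proof has three steps. The first two show that $\dot\Delta<0$ whenever this condition holds.

*Position of the critical point.* The function $\operatorname{arccosh}|D|$ vanishes at both ends of the open gap. Integrating its derivative, with $s=-1/x$, gives $I(c)=0$, where

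$$I(y)=\int_{x_3}^{x_2}\frac{x-y}{\sqrt x}\;\frac1{\sqrt{(x_1-x)(x-x_4)}}\;\frac{dx}{\sqrt{x(x_2-x)(x-x_3)}} . \tag{26}$$

Let $p=\sqrt{x_2x_3}$, and consider the map $x\mapsto x'=p^2/x$ in $I(p)$. It reverses the sign of the first factor and preserves the measure given by the last. For $x>p$,

$$(x_1-x)(x-x_4)-(x_1-x')(x'-x_4)=(x-x')(x_1+x_4-x-x')>0,$$

because $x+x'\le x_2+x_3<x_1$ by (18). The middle factor is thus smaller at $x$ than at $x'$, and $I(p)<0$. Since $I$ is decreasing, $c<p$. It therefore suffices to prove $\Psi(p)<0$.

*Sign of the second variation.* The identity $x_2/(x_2-p)+x_3/(x_3-p)=1$ and the inequalities $x_1>r>p$ give

$$X\equiv-\frac12\sum_i\frac{x_i(r-x_i)}{x_i-p}=p-\frac{p(r-p)}{2(x_1-p)}+\frac{x_4(r-p)}{2(p-x_4)}>\frac p2+\frac{x_4(r-p)}{2p}. \tag{27}$$

For $n=3$, we conclude that $\Psi(p)=-(x_1-p)X<0$.

For $n=4$, we have $\Psi(p)=(x_1-p)[Y-(r+p)X]$, where

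$$Y=\frac12\sum_ix_i(r-x_i)=p^2+x_4(x_2+x_3)-(x_1-r)^2<p^2+x_4r .$$

Equation (18) implies $r>2p$, and we also have $p>x_4$. Hence

$$(r+p)X>p^2+\frac{p(r-p)}2+\frac{x_4(r^2-p^2)}{2p}>p^2+\frac{x_4r}4+\frac{3x_4r}4>Y .$$

In both cases $\dot\Delta<0$ at every interior zero of $\Delta$. There is consequently at most one such zero on $\mathcal U$.

*Signs at the endpoints.* As $H\to\infty$, we have $D\to D_1$ and $c\to0$. Thus $\Delta\to m_2m_{n-1}-m_n<0$. At $H=1$, Eq. (7) gives $c=\omega/(\Omega\sinh\beta)$ and

$$\Delta\big|_{n=3}=\frac{2\omega\cosh\beta-1}{2\Omega^2\sinh^2\beta},\qquad \Delta\big|_{n=4}=\frac{\coth\beta\,[\omega(\omega+\cosh\beta)-1]}{\Omega^3\sinh^2\beta}. \tag{28}$$

Above the threshold, $\Delta$ starts positive and has exactly one zero, which is the maximum. Below the threshold, it starts negative and stays negative.

Changing $A$ at fixed $H$ amounts to an affine change of $s$, so $\Delta$ and $\gamma_n$ are analytic in $(A,H)$. At the threshold, continuity gives $\Delta\le0$ on $\mathcal U$, and $\dot\Delta<0$ then excludes an interior zero. This completes the proof.

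The maximizing height is unique and continuous in $A$, since the signs of $\Delta$ on either side of it persist. By the envelope theorem, $S^{\max}$ and $K^{\max}$ are continuously differentiable in $A$. The feature of the upper bounds called a kink in [9] therefore involves no jump in slope.

For $\Omega\to\infty$ we have $\omega\to2A^2/(A^2+4\pi^2)$, and the thresholds tend to

$$A_*^S=\frac{2\pi}{\sqrt3},\qquad A_*^K=\frac{2\pi}{5^{1/4}} .$$

For general $n$, the polynomial $a$ is nondecreasing on $x>0$, so (17) gives $(d+1)\Delta\le2a(r)\,\Delta|_{n=3}$. Hence, for $A\le A_*^S$, the ARW with $\Omega$ states maximizes $\gamma_n$ at every order.

### 4.5 Two states and large affinity

For $\Omega=2$ we can write $D(s)=D_1(s+\eta s^2)$. With $u=\coth(A/2)$, expanding $g$ gives $m_2=u-2\eta$ and

$$m_3=\frac{3um_2-1}2,\qquad m_4=\frac u2(m_2^2-1)+(2u^2-1)m_2 . \tag{29}$$

The stationary points of $S$ and $K$ lie at $m_2=1/u$ and $m_2=u/(2u^2-1)$, respectively. We obtain

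$$\begin{aligned}S^{\max}&=2\sqrt A\,u^{3/2}, & A&\ge A_*^S=2\operatorname{arccosh}2\approx2.63,\\ K^{\max}&=3A\,(4u^3-3u+1/u), & A&\ge A_*^K=2\operatorname{arccosh}(1+\sqrt2)\approx3.06.\end{aligned} \tag{30}$$

The thresholds tabulated in [9] for two states are $2.84$ and $3.27$. The ARW thus fails to be an upper bound on part of the range reported there. The value $2.84$ instead matches the minimum of $S^{\max}$, which lies at $\sinh A=3A$.

At large affinity, uniformly in $\Omega$,

$$\gamma_n^{\max}(A,\Omega)=(n-1)!\,A^{n/2-1}\left[1+O(A^{n/2}\mathrm e^{-A})\right]. \tag{31}$$

This contains the asymptotic forms $2\sqrt A$ and $6A$ observed in [9].

To prove it, take $\tau_j=\tau_j(\pi/2)$ in (5). Then $g=\phi(\ell)$ with $\ell(s)=\sum_j\ln(1+\tau_js)$ and

$$\phi'(\ell)=\left[1-\mathrm e^{-2\ell}/\cosh^2(A/2)\right]^{-1/2}.$$

At $\ell=0$, both $\phi'-1$ and each higher derivative are $O(\mathrm e^{-A})$. Let $Z_k=\sum_j\tau_j^k$. Since $\phi'>1$ and $\phi''<0$, we have $Z_1\le\kappa_1$ and $Z_2\le\kappa_2$. It follows that $Z_k\le\kappa_2^{k/2}$ for $k\ge2$, and $Z_1\le(A\kappa_2/2)^{1/2}$ by (12). The chain rule now gives

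$$\kappa_n=(n-1)!\,Z_n+O(A^{n/2}\mathrm e^{-A})\,\kappa_2^{n/2}.$$

This proves the upper estimate in (31). The lower estimate follows from (8) with $N=1$.

### 4.6 Inference of network topology

Equation (13) decides which numbers of states are compatible with measured values of $A$, $R$ and one $\gamma_n$.

The lower boundary does not depend on $\Omega$ once $R\ge R_\Omega$. A measurement below it excludes rings of every size. The upper boundary increases strictly with $\Omega$ for $R<R_1$, because the unique maximizer has degree exactly $\Omega$. A large $\gamma_n$ can therefore reveal states that $R$ alone does not, an effect seen numerically for irreversible cycles in [8].

For example, (13) and (29) show that every ring with $R\ge R_2$ satisfies

$$S\ge\frac{A\,[3R\coth(A/2)-A]}{R^{3/2}} . \tag{32}$$

Equality holds for rings with at most two states, and the inequality is strict for all larger rings.

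## 5. Absence of bounds in a multicyclic network

A multicyclic network can cross the unicyclic minima [9]. We now show that no finite bound in terms of affinities and number of states holds for general networks. The mechanism is slow switching between two currents, a familiar source of large cumulants [21].

Take two triangles. The first has forward rates $\mathrm e^{A/3}$ and backward rates $1$, and the second has half these rates. Connect corresponding vertices, with rate $\epsilon\alpha$ from the first triangle to the second and rate $\epsilon(1-\alpha)/2$ back, where $0<\alpha<1$. No cycle affinity depends on $\epsilon$ or $\alpha$. The entropy increment of a jump is the logarithm of the ratio of its rate to the reverse rate.

A diagonal similarity transformation removes the increments on the connecting links. By rotational symmetry, the dominant eigenvalue is that of a $2\times2$ matrix, and (1) becomes

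$$[s-\varphi(\rho)+\epsilon\alpha]\,[2s-\varphi(\rho)+\epsilon(1-\alpha)]=\epsilon^2\alpha(1-\alpha).$$

Here $\varphi(z)=\mathrm e^{A/3}(\mathrm e^{-Az/3}-1)+\mathrm e^{Az/3}-1$, so $\varphi'(0)<0$. The solution is $\varphi(\rho(s))=s+\epsilon\chi(s/\epsilon)$, where $\chi=\alpha v-v\chi+\chi^2$. Iteration gives

$$\chi(v)=\alpha v-\alpha(1-\alpha)\left[v^2-(1-2\alpha)v^3+(1-5\alpha+5\alpha^2)v^4\right]+O(v^5).$$

For $n\ge2$ it follows that $\rho^{(n)}(0)=\epsilon^{1-n}[\chi^{(n)}(0)/\varphi'(0)+O(\epsilon)]$. Inserting this in $S=-\rho'''/(\rho'')^{3/2}$ and $K=\rho''''/(\rho'')^2$, we find

$$S=\frac{C_S}{\sqrt\epsilon}\,[1-2\alpha+O(\epsilon)],\qquad K=\frac{C_K}{\epsilon}\,[1-5\alpha+5\alpha^2+O(\epsilon)], \tag{33}$$

with $C_S,C_K>0$ independent of $\epsilon$. As $\epsilon\to0$, both quantities tend to $-\infty$ for $\alpha=2/3$ and to $+\infty$ for $\alpha=1/5$.

## 6. Conclusion

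At fixed affinity and randomness parameter, the same two discriminants give the extreme values of every higher standardized cumulant. This fact, combined with the second variation along the two extremal curves, proves the lower bounds conjectured by Wampler and Barato and extends them to all orders. It also gives the sharp upper bounds and, for skewness and kurtosis, the exact range in which uniform rates attain them.

For $\Omega\ge3$, the maxima above the thresholds are determined implicitly by (25). For $n\ge5$, the bound (23) is sharp, but we have not proved that its maximizer is unique or found the exact threshold. The same deformations may also be useful for the bounds on currents at fixed time conjectured in [10], which we have not addressed.

## Appendix. Rings with a prescribed discriminant

We give a short version of the classical construction [14, 15]. Degree one corresponds to the ARW with one state. Let $D$ be admissible of degree $N\ge2$, with leading coefficient $1/(2B)$. Write $H_k=\cosh h_k$ and $\Pi(s)=\prod_{k<N}(s-s_k)$.

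We use the inverse theorem for finite Jacobi matrices. Given distinct real numbers and positive weights that sum to one, there is a symmetric tridiagonal matrix with positive couplings that has these numbers as eigenvalues and these weights as the squared first components of its normalized eigenvectors.

Choose such a matrix of size $N-1$, with eigenvalues $s_k$, eigenvectors $\psi_k$ and couplings $b_1,\dots,b_{N-2}$, so that

$$b_N^2\psi_k(1)^2=B\mathrm e^{h_k}/|\Pi'(s_k)|.$$

Normalization fixes $b_N>0$. Choose $b_{N-1}$ so that $\prod_{i=1}^Nb_i=B$. The corner element of the resolvent is $b_1\cdots b_{N-2}/\Pi(s)$, and its residues give

$$b_{N-1}^2\psi_k(N-1)^2=B\mathrm e^{-h_k}/|\Pi'(s_k)|.$$

Close the ring with a state $N$, using the couplings $b_{N-1}$ and $b_N\mathrm e^{\pm\zeta}$. The Schur complement formula yields

$$\det[s-\mathbf J(\zeta)]=\Pi(s)\left[s-J_{NN}-\sum_{k<N}\frac{2BH_k}{|\Pi'(s_k)|(s-s_k)}\right]-2B\cosh\zeta .$$

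The first term is monic of degree $N$, and at $s=s_k$ it equals $2B(-1)^kH_k=2BD(s_k)$. It thus differs from $2BD$ by a constant multiple of $\Pi$, which a suitable $J_{NN}$ removes. This establishes (3).

The largest real eigenvalue of $\mathbf J(A/2)$ is zero, because $D$ increases for $s\ge0$. By the Perron–Frobenius theorem, this matrix has a positive left null vector $\nu$. The matrix with elements $\nu_iJ_{ij}(A/2)/\nu_j$ is the generator of a ring with affinity $A$ and discriminant $D$.
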